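\documentclass[12pt,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}

\newcommand{\tr}{\triangleright}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Mink}{\mathcal{M}_q}
\newcommand{\Poin}{\mathcal{P}_q}
\newcommand{\Euk}{\mathcal{E}_q}
\newcommand{\Aff}{\mathcal{A}_q}
\newcommand{\Oq}{\mathcal{O}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Lit}{\mathcal{D}_y}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\qc}[1]{\{#1\}_q}
\newcommand{\Ket}[1]{\lvert #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
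\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bfseries The Unitary Representations of the\\[1ex]
$q$-Poincar\'e Algebra}\\[1cm]
{\bfseries Abstract}
\end{center}

\noindent
The irreducible unitary representations of the $q$-deformed Poincar\'e
algebra are classified for every value of the mass Casimir. It is assumed
only that the rotations are integrable and that energy and mass are
observables. The energy is then shown to have a basis of eigenvectors. For
positive mass the known spin representations are proved to be complete.
Lightlike and spacelike momentum eigenstates are shown not to exist.
Algebraic induction is therefore replaced by an induction of wave functions,
for which an imprimitivity theorem is proved. In the massless case it yields
the helicity representations and, contrary to an earlier claim about the
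little algebra, a family of representations of infinite spin. Five series of
tachyonic representations are found. For all these series the spectra of
energy, helicity, and angular momentum and the value of the $q$-spin Casimir
are computed.

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

\paragraph{Motivation}
Wigner identified the elementary particles of special relativity with the
irreducible unitary representations of the Poincar\'e group \cite{Wigner}.
Those with non-zero momentum are massive particles with spin, massless
particles of fixed helicity or of infinite spin, and tachyons. The strength
of this list is that it is complete. The $q$-Poincar\'e algebra \cite{OSWZ}
describes the symmetry of a non-commutative Minkowski space. To know which
particles such a space can carry, we need a complete list for this algebra as
well.

\paragraph{Aims}
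Wigner's argument has three steps:
\begin{enumerate}
\item[(i)] Determine the orbits on which the momentum can be supported.
\item[(ii)] Show that the representations belonging to an orbit correspond
one to one to those of a little algebra.
\item[(iii)] Find the representations of the little algebras.
\end{enumerate}
Our aim is to carry out these steps in the $q$-deformed case for all momenta.

Parts of this program have been treated before. Representations without spin
were constructed in \cite{PSW,CW}, and massless representations labeled by a
helicity are reported in \cite[Sec.~4]{Pillin}. The closest work is
Blohmann's \cite{Bl1,Bl2}. He found the $q$-Pauli-Lubanski vector and the
little algebras for real mass, and he constructed massive representations of
every spin, starting from a rest frame. He notes that the theorem behind (ii)
is not available for the $q$-Poincar\'e algebra \cite[Sec.~4.2.1]{Bl1}, and
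that it is not known whether the $q$-Pauli-Lubanski vector accounts for the
whole spin symmetry \cite[Sec.~3.3.1]{Bl1}. He also states that the massless
little algebra has only one-dimensional irreducible $*$-representations
\cite[Sec.~3.3.2]{Bl1}, which would rule out infinite spin.

Several ingredients come from the mathematical literature. The orbits in (i),
including an additional circle parameter, appear in the quantum law of
inertia of De Commer and Moore \cite{DCM}. The representations of the
$q$-Euclidean algebra that we need were classified by Schm\"udgen and Wagner
\cite{SW}, building on \cite{Koo,MS}. Our little algebra has the form of the
dynamical quantum $SU(2)$ group \cite{KR,DCT}, whose representations were
classified by De Commer \cite{DC}. The outcome of (iii) for spacelike momenta
parallels his list and the list of De Commer and Dzokou Talla for quantum
$SL(2,\R)$ \cite{DCD}. We give short proofs of these ingredients in the form
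in which we use them. To our knowledge, step (ii) and the resulting
classification for the $q$-Poincar\'e algebra are new.

\paragraph{Results}
We obtain the following:
\begin{itemize}
\item An imprimitivity theorem holds for all lightlike and spacelike orbits
(Theorem~\ref{th:imp}).
\item All irreducible unitary representations with non-zero momentum are
listed, and every factorial one is a multiple of an irreducible one
(Theorem~\ref{th:main}). Those with zero momentum are the representations of
the quantum Lorentz group, classified by Pusz \cite{Pusz}.
\item Infinite spin does exist. The statement of \cite{Bl1} about the
massless little algebra has to be corrected (Sec.~\ref{sec:cons}).
\item The $q$-Pauli-Lubanski vector acts irreducibly on the spin degrees of
freedom at each lightlike or spacelike momentum
(Proposition~\ref{pr:PL}).
\end{itemize}
Chapter~\ref{ch:alg} brings the relations of the $q$-Poincar\'e algebra into
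matrix form. Chapter~\ref{ch:unit} defines unitary representations, derives
their energy spectrum, and settles the massive case. Chapter~\ref{ch:ind}
develops the induction for the remaining momenta. In chapter~\ref{ch:spin} we
solve the relations of the little algebra and collect the result. There we
also show by an example that the self-adjointness of the energy cannot be
omitted from the hypotheses.

\paragraph{Outlook}
With the one-particle spaces known, one can ask which of them are spaces of
solutions of $q$-wave equations and how their tensor products decompose. We
do not treat these questions here.

\paragraph{Notation}
We fix a real number $q>1$ and write
\begin{equation*}
\lambda:=q-q^{-1},\qquad \qc{r}:=q^r+q^{-r},\qquad [2]:=\qc{1}.
\end{equation*}
Scalar products are antilinear in the first argument, and coproducts are
written in Sweedler notation. A $2\times2$ matrix of operators on $V$ acts on
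$\C^2\otimes V$, and its adjoint is denoted by $\dagger$. A single operator
in a matrix equation is understood to be multiplied by the unit matrix.

\chapter{Structure of the $q$-Poincar\'e Algebra}
\label{ch:alg}

This chapter recalls the algebra from \cite[Secs.~2.3, 3.1, 3.2]{Bl1}. Only
the choice of generators is different.

\section{Rotations, Boosts, and Momenta}

The algebra of rotations $\U=\mathcal{U}_q(\mathrm{su}_2)$ is generated by
$E$, $F$, $K^{\pm1}$ with
\begin{equation}
\begin{gathered}
KE=q^2EK,\quad KF=q^{-2}FK,\quad [E,F]=\lambda^{-1}(K-K^{-1}),\quad
E^*=FK,\quad K^*=K,\\
\Delta E=E\otimes K+1\otimes E,\quad
\Delta F=F\otimes1+K^{-1}\otimes F,\quad \Delta K=K\otimes K.
\end{gathered}
\end{equation}
On the spin-$j$ representation $D^j$ the Casimir
$[2]W=\lambda^2EF+q^{-1}K+qK^{-1}$ has the value $\qc{2j+1}$. The spinor
representation is
\begin{equation}
\rho(E)=\mat{0}{0}{q^{1/2}}{0},\quad
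\rho(F)=\mat{0}{q^{-1/2}}{0}{0},\quad
Q:=\rho(K)=\mat{q^{-1}}{0}{0}{q},
\end{equation}
and we write $Q_1$, $Q_2$ for the diagonal entries of $Q$.

The algebra of boosts $\Bo=SU_q(2)^{\mathrm{op}}$ is generated by the entries
of a multiplicative matrix $B$, with the defining relations
\begin{equation}
\label{eq:boost}
B=\mat{a}{b}{c}{d},\qquad B^\dagger B=BB^\dagger=1,\qquad
d=a^*,\qquad c=-qb^*.
\end{equation}
It is paired with $\U$ by $\ip{l}{B}=\rho(l)$. The two algebras form the
$q$-Lorentz algebra, with the cross relations
\begin{equation}
\label{eq:cross}
\rho(l_{(1)})\,l_{(2)}\,B=B\,l_{(1)}\,\rho(l_{(2)}),\qquad l\in\U.
\end{equation}

For the algebra of momenta $\Mink$ we use the generators
\begin{equation}
T:=[2]P_0,\qquad z:=P_0-P_3,\qquad Y:=q^{-1/2}[2]^{1/2}P_+,\qquad Y^*,
\end{equation}
where $T$ and $z$ are self-adjoint. The energy $T$ and the mass Casimir
$P^2=P_\mu P^\mu$ are central in $\Mink$, and
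\begin{equation}
\label{eq:mink}
zY=q^2Yz,\quad Y^*Y=qTz-q^2z^2-P^2,\quad YY^*=q^{-1}Tz-q^{-2}z^2-P^2.
\end{equation}
It follows that
\begin{equation}
\label{eq:CH}
\PP:=\mat{T-q^{-1}z}{Y}{Y^*}{qz}=\PP^\dagger
\qquad\text{satisfies}\qquad \PP^2-T\PP+P^2=0.
\end{equation}

The $q$-Poincar\'e algebra $\Poin$ is the semidirect product of $\Mink$ and
the $q$-Lorentz algebra. For $p\in\Mink$ and $l\in\U$ we have
$lp=(l_{(1)}\tr p)l_{(2)}$. Here $T$ is invariant, while $Y$, $P_3$, $Y^*$
span a copy of $D^1$ with highest weight vector $Y$. In particular,
\begin{equation}
\label{eq:EP}
\begin{gathered}
Kz=zK,\qquad KY=q^2YK,\qquad EY=YE,\\
Ez=zE-q^{3/2}YK,\qquad EY^*=Y^*E+q^{1/2}([2]z-T)K.
\end{gathered}
\end{equation}
For the boosts we have $Bp=\theta(p)B$, where the $*$-homomorphism
$\theta(p)_{ij}=B_{ij}\tr p$ is given by $\theta(P^2)=P^2$ and
\begin{equation}
\label{eq:theta}
\theta(T)=q^{-1}T+\lambda\PP,\qquad
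\theta(z)=\mat{q^{-1}z}{0}{0}{qz},\qquad
\theta(Y)=\mat{Y}{0}{\lambda z}{Y}.
\end{equation}
Multiplication identifies $\Poin$ with $\Mink\otimes\Bo\otimes\U$, and also
with $\Bo\otimes\Mink\otimes\U$. Momenta and rotations generate the
$q$-Euclidean algebra $\Euk$. Momenta and boosts generate a subalgebra which
we call $\Aff$.

\section{The Casimir Operators}

Besides $T$ and $P^2$, the center of $\Euk$ contains Blohmann's self-adjoint
element $Z=P_0W+\lambda\,\vec P\cdot\vec J$. In our generators it reads
\begin{equation}
\label{eq:Tprime}
T':=[2]Z=TK+[2]z(W-K)-\lambda\bigl(q^{-3/2}Y^*E+q^{1/2}YE^*\bigr).
\end{equation}
The $q$-Pauli-Lubanski vector $W_\mu$ is the right 4-vector with zero
component $W_0=(\lambda[2])^{-1}(T'-T)$. This means that
\begin{equation}
\label{eq:PL}
[2]\,B^\dagger W_0B=
\mat{\qc{2}W_0-q\lambda W_3}{-q^{-3/2}\lambda[2]^{1/2}W_+}
{q^{3/2}\lambda[2]^{1/2}W_-}{\qc{2}W_0+q^{-1}\lambda W_3}.
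\end{equation}
Its components commute with the momenta, and the spin Casimir
\[
W^\mu W_\mu=W_0^2-W_3^2+q^{-1}W_+W_-+qW_-W_+
\]
is central in $\Poin$. Squaring Eq.~\eqref{eq:PL} and taking the trace
against $Q$, we find
\begin{equation}
\label{eq:Cas}
\lambda^4[2]\,W^\mu W_\mu=\qc{3}(T'-T)^2-
\operatorname{tr}\bigl(QB^\dagger(T'-T)^2B\bigr).
\end{equation}

\chapter{Unitary Representations}
\label{ch:unit}

\section{The Regular Domain}

Even for $q=1$, Wigner's theorem concerns only those representations of the
Lie algebra which integrate to the group. We use the following substitute.

\begin{Definition}
\label{df:unit}
A $*$-representation of $\Poin$ on a pre-Hilbert space $V$ is called unitary
if
\begin{itemize}
\item[(a)] under rotations $V$ is a sum of representations $D^j$,
\item[(b)] the closure $R$ of $T+\mathrm{i}P^2$ is a normal operator.
\end{itemize}
\end{Definition}

Condition (a) is the usual condition for the $q$-Lorentz algebra to integrate
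to the quantum Lorentz group \cite{PW,Pusz}. Condition (b) says that energy
and mass can be measured together. If $P^2$ is a number, it only requires
$P_0$ to be essentially self-adjoint.

We first replace $V$ by a canonical domain. Let $\Hi$ be the completion of
$V$, let $\Hi_j$ be the closure of the sum of all copies of $D^j$, and let
$\Hi^r$ be the spectral subspace of $R$ for the closed disk of radius $r$.

By Eq.~\eqref{eq:CH} we have $(2\PP-T)^2=T^2-4P^2$. Hence, each generator $p$
of $\Mink$ satisfies $\|p\psi\|\le\mathrm{const}\,(\|R\psi\|+\|\psi\|)$ and
extends to the domain of $R$. So does the identity
$\ip{R^*\phi}{p\psi}=\ip{p^*\phi}{R\psi}$. It shows that $p$ maps the domain
of $R^2$ into that of $R$ and commutes with $R$ there. For $\psi\in\Hi^r$ we
get
\[
\|R^kp\psi\|\le\mathrm{const}\,(r+1)\,r^k\|\psi\|\qquad\text{for all }k,
\]
so $p\psi\in\Hi^r$. Thus, $p$ and $p^*$ are bounded operators on $\Hi^r$
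which commute with $R$, and therefore with its spectral projections.

The rotations are bounded on each $\Hi_j$. Since $R$ is the direct sum of its
restrictions to the $\Hi_j$ and commutes with $\U$, its spectral projections
commute with the rotations too.

The boosts are bounded by Eq.~\eqref{eq:boost}. On $\C^2\otimes V$ we have
$RB^\dagger=B^\dagger(\theta(T)+\mathrm{i}P^2)$, and this extends to the
domain of $R$. The operator $\theta(T)+\mathrm{i}P^2$ leaves
$\C^2\otimes\Hi^r$ invariant and is bounded there. Iterating the identity, we
see that the boost generators map $\Hi^r$ into $\Hi^{r'}$ for some $r'$.

Finally, every generator changes $j$ by at most one. All defining relations
are at most quadratic, so they extend by continuity, as identities of
sesquilinear forms, to vectors of finitely many spins in the domain of $R$.
On an invariant subspace they hold as operator identities. This proves

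\begin{Proposition}
\label{pr:reg}
The closures of the generators define a unitary representation on the regular
domain $\sum_{j,r}\Hi_j\cap\Hi^r$. Momenta and rotations commute with the
spectral projections of $T$ and $P^2$, and boosts commute with those of
$P^2$.
\end{Proposition}

An \emph{intertwiner} is a bounded module map between regular domains. By the
Fuglede-Putnam theorem it intertwines the spectral projections of $R$, so its
adjoint is an intertwiner as well. The intertwiners of $V$ with itself form a
von Neumann algebra, the commutant. We call $V$ \emph{irreducible} if the
commutant is $\C$, and \emph{factorial} if its center is $\C$. A spectral
projection of $R$ which lies in the commutant is central in it. In a
factorial representation $P^2$ is therefore a real number, which we denote by
$m^2$ whatever its sign.

\section{The Energy Spectrum}

Let $V$ be factorial, and assume that the momenta do not all vanish. On
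$\C^2\otimes\Hi^r$ the operators $T$ and $\PP$ are bounded, self-adjoint, and
commute. Let $t$ be a spectral value of $T$, and let $x_1$, $x_2$ be the
roots of $s^2-ts+m^2$. By Eqs.~\eqref{eq:CH} and~\eqref{eq:theta}, the
corresponding values of $\theta(T)=BTB^\dagger$ are
\begin{equation}
\label{eq:step}
qx_1+q^{-1}x_2\quad\text{where }\PP=x_1,\qquad
q^{-1}x_1+qx_2\quad\text{where }\PP=x_2.
\end{equation}

\paragraph{The Case $m^2>0$}
Put $f_t(s):=-s^2+ts-m^2$, and let $(t,\zeta)$ lie in the joint spectrum of
$T$ and $z$ on $\Hi^r$. We apply $Y$ and $Y^*$ to approximate eigenvectors.
Eqs.~\eqref{eq:mink} give $f_t(q^{\pm1}\zeta)\ge0$, and if this value is
positive then $(t,q^{\pm2}\zeta)$ lies in the joint spectrum too. Now $f_t$
is non-negative only on a compact interval that does not contain $0$. Hence,
the ladder ends in both directions, and $q\zeta_{\mathrm{top}}$ and
$q^{-1}\zeta_{\mathrm{bottom}}$ are the two roots of $f_t$. If the ladder has
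$2n+1$ rungs, then
\begin{equation}
\label{eq:roots}
x_1=\pm mq^{2n+1},\qquad x_2=\pm mq^{-2n-1},\qquad t=\pm m\qc{2n+1}.
\end{equation}
For $n=0$ we get $z=\pm m$ and $Y=Y^*=0$, that is, a rest frame. By
Eq.~\eqref{eq:step} the boosts preserve the sign of $T$, so only one sign
occurs.

\paragraph{The Case $m^2\le0$}
Write $m^2=-y^2$ with $y\ge0$. Let $\X:=\R_{>0}$ if $y>0$, and
$\X:=\R\setminus\{0\}$ if $y=0$. For $x\in\X$ we define
\begin{equation}
t(x):=x-\frac{y^2}{x},\qquad w(x):=|x|+\frac{y^2}{|x|}.
\end{equation}
The map $t$ is injective. Its image is $\R$ for $y>0$ and $\R\setminus\{0\}$
for $y=0$. The two values~\eqref{eq:step} belonging to $t(x)$ are $t(qx)$ and
$t(x/q)$.

Let $g$ be a bounded Borel function with $g(t(qx))=g(t(x))$ for all $x$. Then
$Bg(T)B^\dagger=g(\theta(T))=g(T)$, so $g(T)$ is central in the commutant and
must be a number. The space $\X/q^{\Z}$ consists of one or two circles. Hence,
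the spectral measure of $T$ is concentrated either on a single set
$t(q^{\Z}x)$ or, if $y=0$, on the point $0$. In the last case $\PP^2=0$ and
all momenta vanish, which we have excluded. We have shown

\begin{Proposition}
\label{pr:spec}
In a factorial unitary representation with non-zero momentum, $T$ has an
orthonormal basis of eigenvectors. For $m^2>0$ its eigenvalues are of the
form $\pm m\qc{2n+1}$, $n\in\frac12\N$, with a fixed sign. For $m^2\le0$ they
lie in $t(q^{\Z}x)$ for some $x\in\X$.
\end{Proposition}

From now on $V$ denotes the span of the eigenvectors of $T$ in the regular
domain. It is invariant by Eq.~\eqref{eq:step}, it is a core for all
generators, and it has the same intertwiners as the regular domain.

\section{The Massive Representations}

Let $m^2>0$. Changing the sign of the momenta is an automorphism of $\Poin$,
so we may take the energy to be positive. The following argument is a version
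of the fundamental theorem on Hopf modules (cf.~\cite[Prop.~1.2]{SW}).

There is a homomorphism $\iota:\Mink\to\U$ with
\[
\iota(z)=mK,\qquad \iota(Y)=q^{-1/2}\lambda mE,\qquad \iota(T)=m[2]W.
\]
The character of the rest frame is $\varepsilon\circ\iota$. Comparing
Eqs.~\eqref{eq:theta} with the coproduct of $\U$, we see that
\[
\iota(g\tr p)=\ip{\iota(p)_{(1)}}{g}\,\iota(p)_{(2)},\qquad g\in\Bo.
\]
Let $\Bo=\bigoplus_n\Bo^n$ be the Peter-Weyl decomposition, and let $v$ be a
rest state in any module. Since $Tg=g_{(2)}(S^{-1}g_{(1)}\tr T)$, we obtain
\begin{equation}
\label{eq:PW}
T\,gv=m\qc{2n+1}\,gv\qquad\text{for }g\in\Bo^n.
\end{equation}

Let $V_0$ be a sum of representations $D^s$ on which the momenta act by
$\varepsilon\circ\iota$. We equip the induced module
$\Poin\otimes_{\Euk}V_0=\Bo\otimes V_0$ of \cite[Sec.~4.2]{Bl1} with the
scalar product
\begin{equation}
\label{eq:massiveip}
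\ip{gv}{g'v'}:=\Bigl(\int g^*g'\Bigr)\ip{v}{v'},
\end{equation}
where $\int$ is the Haar measure of $\Bo$. The boosts then act by a
$*$-representation. By Eq.~\eqref{eq:PW} the orthogonal projection onto $V_0$
is an eigenprojection of $T$, so it commutes with $\Euk$. Thus,
$\ip{v}{r\psi}=\ip{r^*v}{\psi}$ holds for $v\in V_0$ and $r\in\Euk$, and
therefore for all $r\in\Euk\Bo=\Poin$. Since $V_0$ is cyclic, we have a
$*$-representation of $\Poin$. Conditions (a) and (b) hold because the spaces
$\Bo^n\otimes D^s$ are finite-dimensional, invariant under rotations, and
eigenspaces of $T$ with $K$-eigenvalues in $q^{\Z}$.

Conversely, let $V$ be a unitary representation of mass $m$ and positive
energy, and let $V_n$ be the eigenspace of $T$ for $m\qc{2n+1}$. By
Eq.~\eqref{eq:PW} the module map $\Bo\otimes V_0\to V$ is isometric. To see
that it is onto, let $n>0$ and $\Psi\in\C^2\otimes V_n$. On $(\PP-x_1)\Psi$
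the matrix $\PP$ has the value $x_2$ of Eq.~\eqref{eq:roots}, so $\theta(T)$
has the value $m\qc{2n}$. Hence,
\[
(\PP-x_1)\Psi\in B(\C^2\otimes V_{n-1/2}).
\]
All entries of $\PP-x_1$ therefore map $V_n$ into $\Bo V_{n-1/2}$. The
diagonal entries satisfy
\[
q^2(x_2-q^{-1}z)+(qz-x_1)=q^2x_2-x_1\neq0,
\]
so $V_n\subset\Bo V_{n-1/2}$. By induction $V=\Bo V_0$. In particular, a rest
frame always exists. Intertwiners restrict to $\U$-maps of the rest frames,
and every bounded $\U$-map extends. We arrive at

\begin{Proposition}
\label{pr:massive}
For given $m>0$ and sign of the energy, the irreducible unitary
representations are the modules $\Bo\otimes D^s$, $s\in\frac12\N$. They are
mutually inequivalent, and every factorial representation is a multiple of
one of them.
\end{Proposition}

\chapter{Representations by Induction}
\label{ch:ind}

Throughout this chapter $m^2=-y^2$ with $y\ge0$.

\section{The Absence of Momentum Eigenstates}

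For $x\in\X$ there is a $*$-character $\chi_x$ of $\Mink$,
\begin{equation}
\label{eq:chi}
\chi_x(z)=0,\qquad \chi_x(Y)=\chi_x(Y^*)=y,\qquad \chi_x(T)=t(x).
\end{equation}
One would like to induce from it as in the massive case. Suppose that in some
$*$-representation the momenta act on a vector $v\neq0$ by $\chi_x$. By
Eqs.~\eqref{eq:EP} we have $zEv=q^{-1/2}yKv$ and $z^2Ev=0$. Since $z$ is
symmetric, $zEv=0$ and $y=0$. Now Eqs.~\eqref{eq:mink} give
$\|Y^*Ev\|^2=0$, whereas $Y^*Ev=q^{1/2}t(x)Kv\neq0$. This contradiction shows

\begin{Proposition}
No $*$-representation of $\Poin$ on a pre-Hilbert space contains a momentum
eigenstate with eigenvalues $\chi_x$.
\end{Proposition}

The modules that are induced from $\chi_x$ by a tensor product can therefore
never be unitary. The spin degrees of freedom will appear as a quotient of
$V$ instead of a subspace.

\section{The Little Algebra}

We treat all the characters $\chi_x$ at once. Let $\Id\subset\Mink$ be the
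ideal generated by $z$, $Y-y$, and $Y^*-y$. By Eqs.~\eqref{eq:theta} we have
$\Bo\,\Id\subset\Id\,\Bo$. So for any module $V$ the quotient $V/\Id V$
carries actions of $\Aff$ and of $T'$. To find the relations among them we
compute modulo the right ideal $\Id\Poin$. Put
\begin{equation}
\label{eq:tau}
\tau_t:=tK-\lambda y\bigl(q^{-3/2}E+q^{1/2}E^*\bigr),\qquad
\Delta\tau_t=\tau_t\otimes K+1\otimes\tau_0,
\end{equation}
and
\begin{equation}
\Theta(t):=\mat{qt}{\lambda y}{\lambda y}{q^{-1}t},\qquad
\Theta'(t):=[2]t-\Theta(t)=Q^{1/2}\rho(\tau_t)Q^{-1/2}.
\end{equation}
Then $\theta(T)\equiv\Theta(T)$ and $T'\equiv TK+\tau_0$. We use
Eq.~\eqref{eq:cross} for $l=K$ and for $l=\tau_0$, together with the identity
$\Theta(T)Q+\rho(\tau_0)=T$. This gives
\begin{equation}
\label{eq:key}
\begin{split}
B\bigl(T'Q+\rho(\tau_0)\bigr)
&\equiv B\,TKQ+B\bigl(\tau_0Q+\rho(\tau_0)\bigr)\\
&\equiv\bigl(\Theta(T)Q+\rho(\tau_0)\bigr)KB+\tau_0B\equiv T'B.
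\end{split}
\end{equation}
The matrix $\Bt:=BQ^{-1/2}$ satisfies the same commutation relations as $B$.
This leads to

\begin{Definition}
The little algebra $\Lit$ is generated by two commuting self-adjoint elements
$T$, $T'$ and a matrix $\Bt$ with the relations~\eqref{eq:boost} and
\begin{equation}
\label{eq:little}
\Bt\,T=\Theta(T)\Bt,\qquad T'\Bt=\Bt\,\Theta'(T').
\end{equation}
A graded module is a $\Lit$-module which is an algebraic orthogonal sum
\[
N=\bigoplus_{x\in\X,\ x'\in q^{\Z}x}N_{x,x'}
\]
of Hilbert spaces, where $T=t(x)$ and $T'=t(x')$ on $N_{x,x'}$. It is called
unitary if it is a $*$-representation.
\end{Definition}

Every graded module is an $\Aff$-module, with $\Id$ acting as zero and
$B=\Bt Q^{1/2}$. Since $\Bt$ is invertible, with the inverse given by the
antipode, $N$ is unitary if and only if $\Bt$ is isometric on
$\C^2\otimes N$.

The orthonormal vectors
\begin{equation}
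u_1(x):=\frac{1}{\sqrt{|x|w(x)}}\binom{x}{y},\qquad
u_2(x):=\frac{1}{\sqrt{|x|w(x)}}\binom{-y}{x}
\end{equation}
are eigenvectors of $\Theta(t(x))$ with eigenvalues $t(qx)$ and $t(x/q)$.
They are eigenvectors of $\Theta'(t(x))$ with the same eigenvalues in the
opposite order. Moreover,
\begin{equation}
\label{eq:uQu}
\ip{u_1(x)}{Qu_1(x)}=\frac{w(x/q)}{w(x)},\qquad
\ip{u_2(x)}{Qu_2(x)}=\frac{w(qx)}{w(x)}.
\end{equation}
We thus have two orthogonal decompositions of $\C^2\otimes N$, into the spaces
\begin{equation}
\label{eq:XX}
\begin{aligned}
X_{x,x''}&:=u_1(qx'')\otimes N_{x,qx''}\;\oplus\;
u_2(x''/q)\otimes N_{x,x''/q},\\
X'_{x,x''}&:=u_1(x/q)\otimes N_{x/q,x''}\;\oplus\;
u_2(qx)\otimes N_{qx,x''}.
\end{aligned}
\end{equation}
Relations~\eqref{eq:little} say precisely that $\Bt$ maps $X_{x,x''}$ into
$X'_{x,x''}$.

\section{Representations of the $q$-Euclidean Algebra}

Let $\Oq$ be the algebra $SU_q(2)$ of matrix elements of the $D^j$, viewed as
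functions on $\U$, with the scalar product $\int f^*f'$
(Appendix~\ref{app}). Fix $x\in\X$. The formula
$\hat p(l):=\chi_x(l\tr p)$ defines a $*$-homomorphism $\Mink\to\Oq$ which
commutes with rotations. We obtain a $*$-representation $\Oq_x$ of $\Euk$ on
$\Oq$ by
\begin{equation}
(lf)(l'):=f(l'l),\qquad pf:=\hat pf.
\end{equation}
Equivalently, we extend $f$ to $\Euk$ by $f(pl)=\chi_x(p)f(l)$ and let $\Euk$
act by right translation. Since $T'$ is central in $\Euk$, it acts by
\begin{equation}
\label{eq:TpO}
(T'f)(l)=f(T'l)=f(\tau_{t(x)}\,l).
\end{equation}

Suppose that $v$ is an eigenvector of $\tau_{t(x)}$ in $D^j$ with eigenvalue
$t(x')$. By Eq.~\eqref{eq:tau}, $\tau_{t(x)}$ acts on $v\otimes D^{1/2}$ as
$\rho(\tau_{t(x')})$, whose eigenvalues are $t(q^{\pm1}x')$. Induction along
the Clebsch-Gordan series shows that $\tau_{t(x)}$ has on $D^j$ the distinct
eigenvalues $t(q^{2h}x)$, $h=-j,\dots,j$, as in \cite{Koo}. Hence, $\Oq_x$ is
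the orthogonal sum of the eigenspaces $H_{x,x'}$ of $T'$ for the eigenvalues
$t(x')$. These are $\Euk$-modules, and under rotations
\begin{equation}
\label{eq:H}
H_{x,x'}\cong\bigoplus_{j\in|h|+\N}D^j,\qquad x'=q^{2h}x.
\end{equation}

These modules are simple. Indeed, $\chi_x$ does not vanish on the span of
$Y$, $P_3$, $Y^*$, so $\hat Y$ is a non-zero highest weight vector of spin
$1$. Since $\Oq$ has no zero divisors, multiplication by $\hat Y$ turns a
highest weight vector of spin $j$ into one of spin $j+1$. Every non-zero
submodule of $H_{x,x'}$ therefore contains all sufficiently large spins. Its
orthogonal complement is a submodule as well and must be zero. The
multiplicities in Eq.~\eqref{eq:H} are one, so the module endomorphisms are
numbers and the invariant sesquilinear form is unique up to a factor.

Next, let $\mathcal{S}$ be the quotient of $\Mink$ by $T=t(x)$ and
$P^2=-y^2$, a Podle\'s sphere \cite{Pod}. By Eqs.~\eqref{eq:mink} its elements
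of degree at most $n$ are spanned by the $(n+1)^2$ monomials $z^iY^k$ and
$z^iY^{*k}$ with $i+k\le n$. Their image in $\Oq$ is invariant under
rotations and contains $1,\hat Y,\dots,\hat Y^n$. Its dimension is thus at
least $1+3+\dots+(2n+1)=(n+1)^2$, so $\mathcal{S}$ embeds into $\Oq_x$.

Let $V$ be a unitary representation with $P^2=-y^2$, let $V_x$ be the
eigenspace of $T$ for $t(x)$, and let $D\subset V_x$ be a finite-dimensional
$\U$-submodule. Then $\Euk D$ is a quotient of $\mathcal{S}\otimes D$, where
the momenta act on the first factor and the rotations act by the coproduct.
The map
\[
f\otimes v\longmapsto\bigl(l\mapsto f(l_{(1)})\,l_{(2)}v\bigr)
\]
is injective, since the antipode provides an inverse. It embeds
$\mathcal{S}\otimes D$ as an $\Euk$-module into a sum of $\dim D$ copies of
$\Oq_x$. Hence, $V_x$ is a sum of the simple modules $H_{x,x'}$.

Finally, a linear form $\gamma$ on $H_{x,x'}$ that vanishes on
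$\Id H_{x,x'}$ defines an $\Euk$-map into $\Oq_x$ by
$f\mapsto(l\mapsto\gamma(lf))$. This map is a multiple of the inclusion, so
$\gamma$ is a multiple of the non-zero form $f\mapsto f(1)$. We have obtained
the following result, which is essentially contained in \cite{SW,MS}.

\begin{Proposition}
\label{pr:Euk}
As an $\Euk$-module, $V_x$ is an orthogonal sum
$\bigoplus_{x'}N_{x,x'}\otimes H_{x,x'}$, where the $N_{x,x'}$ are Hilbert
spaces. The map $v\otimes f\mapsto f(1)v$ identifies $V_x/\Id V_x$ with
$\bigoplus_{x'}N_{x,x'}$.
\end{Proposition}

\section{The Induced Representation}

Let $N$ be a graded module. Consider the linear maps $\psi:\Poin\to N$ with
$\psi(gr)=g\psi(r)$ for all $g\in\Aff$. The algebra $\Poin$ acts on them by
$(r\psi)(r'):=\psi(r'r)$. Such a map is the same as an arbitrary linear map
$\U\to N$, so $N\otimes\Oq$ is a subspace. On $N_{x,x'}\otimes\Oq$ the
algebra $\Euk$ acts through $\Oq_x$. For the boosts, Eq.~\eqref{eq:cross}
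gives $lB=\rho(Sl_{(1)})B\,l_{(2)}\rho(l_{(3)})$. With the generators
$M_{ij}:=\rho(\cdot)_{ij}$ of $\Oq$ we obtain
\begin{equation}
\label{eq:Bind}
B_{ij}(v\otimes f)=\sum_{k,k'}\Bt_{kk'}v\otimes
Q_{k'}^{1/2}M_{ki}^*\,f\,M_{k'j}.
\end{equation}
Thus, $N\otimes\Oq$ is a $\Poin$-module. We define
\begin{equation}
\label{eq:Ind}
\Ind N:=\bigoplus_{x,x'}N_{x,x'}\otimes H_{x,x'}.
\end{equation}

By Eq.~\eqref{eq:TpO}, an element $\psi\in N\otimes\Oq$ lies in $\Ind N$ if
and only if
\begin{equation}
\label{eq:constraint}
\psi(T'r)=T'\psi(r)
\end{equation}
for all $r\in\U$. For a given $\psi$, the space of all $r\in\Poin$ satisfying
Eq.~\eqref{eq:constraint} is stable under left multiplication by momenta,
since they commute with $T'$. It is also stable under left multiplication by
boosts. For $\psi$ vanishes on $\Id\Poin$, so Eqs.~\eqref{eq:key}
and~\eqref{eq:little} yield
\[
\psi(T'Br)=B\bigl(T'Q+\rho(\tau_0)\bigr)\psi(r)=T'B\psi(r)=T'\psi(Br).
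\]
For $\psi\in\Ind N$, Eq.~\eqref{eq:constraint} therefore holds for all
$r\in\Poin$. This condition is invariant under right translation, so $\Ind N$
is a $\Poin$-submodule.

\section{The Scalar Product}

On $N_{x,x'}\otimes\Oq$, and thereby on $\Ind N$, we define
\begin{equation}
\label{eq:ip}
\ip{v\otimes f}{v'\otimes f'}:=w(x')\,\ip{v}{v'}\int f^*f'.
\end{equation}
The weight $w$ corresponds to the factor $|\vec p\,|$ in the invariant
measure $|\vec p\,|\,dp_0\,d\omega$ of the undeformed mass shell. Clearly,
$\Euk$ acts on $\Ind N$ by a $*$-representation, and conditions (a) and (b)
hold. It remains to decide when $B$ is isometric.

By Eq.~\eqref{eq:Bind}, $B$ acts on $\C^2\otimes N\otimes\Oq$ in three steps.
First comes the map $\Gamma$ on $\C^2\otimes\Oq$,
\begin{equation}
(\Gamma f)_k:=Q_k^{1/2}\sum_jf_jM_{kj}.
\end{equation}
Then comes $\Bt$ on $\C^2\otimes N$, and last the left multiplication by the
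unitary matrix $M^\dagger$ on $\C^2\otimes\Oq$. The last step preserves the
norm~\eqref{eq:ip}.

Let $f\in\C^2\otimes H_{x,x'}$. Eqs.~\eqref{eq:tau} and~\eqref{eq:TpO} give
$T'\,\Gamma f=\Theta'(t(x'))\,\Gamma f$. Therefore,
\begin{equation}
\label{eq:Gamma}
\Gamma f=u_1(x')\otimes f_-+u_2(x')\otimes f_+,\qquad
f_\pm\in H_{x,q^{\pm1}x'}.
\end{equation}
Every pair $(f_-,f_+)$ occurs. For the image of $\C^2\otimes H_{x,x'}$ is
invariant under $\Euk$ acting on $\Oq_x$, and its values at $1\in\U$ fill all
of $\C^2$. So it projects non-trivially onto two inequivalent simple modules
and must be their sum.

By Eq.~\eqref{eq:Qiso} we have $\|f\|=\|Q^{1/2}\Gamma f\|$. Since $f_-$ and
$f_+$ are orthogonal, Eq.~\eqref{eq:uQu} turns this into
\begin{equation}
w(x')\|f\|^2=w(x'/q)\|f_-\|^2+w(qx')\|f_+\|^2.
\end{equation}
Thus, $\Gamma$ maps $\C^2\otimes\Ind N$ onto
$\bigoplus X_{x,x''}\otimes H_{x,x''}$. Let $\Phi_{x,x''}$ be the components
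of $\Gamma\Psi$, and let $\|\cdot\|_0$ be the tensor product norm without
weight. We get
\begin{equation}
\|\Psi\|^2=\sum_{x,x''}w(x'')\|\Phi_{x,x''}\|_0^2,\qquad
\|B\Psi\|^2=\sum_{x,x''}w(x'')\|\Bt\Phi_{x,x''}\|_0^2.
\end{equation}
For the second equation we have used that the spaces $X'_{x,x''}$ are
mutually orthogonal and that $T'=t(x'')$ on $X'_{x,x''}$. Hence, $B$ is
isometric if and only if $\Bt$ is isometric on every $X_{x,x''}$, that is, on
all of $\C^2\otimes N$. Since $B$ is invertible, we have proved

\begin{Proposition}
\label{pr:unit}
$\Ind N$ is a unitary representation of $\Poin$ if and only if $N$ is
unitary.
\end{Proposition}

\section{The Imprimitivity Theorem}

Let $V=\bigoplus_{x\in\X}V_x$ be a unitary representation with $P^2=-y^2$.
By Eq.~\eqref{eq:key} and Proposition~\ref{pr:Euk}, the quotient
$N:=V/\Id V$ is a graded module. We normalize the scalar products of the
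$N_{x,x'}$ so that Eq.~\eqref{eq:ip} is the scalar product of $V$.

Send $\psi\in V$ to the map $r\mapsto r\psi+\Id V$ from $\Poin$ to $N$. This
assignment is $\Poin$-linear by construction. By Proposition~\ref{pr:Euk} it
is the identity map of $\bigoplus N_{x,x'}\otimes H_{x,x'}$. Hence,
$V=\Ind N$, and $N$ is unitary by Proposition~\ref{pr:unit}.

A bounded $\Euk$-map $\Ind N\to\Ind N'$ has the form $\varphi\otimes1$, where
$\varphi:N\to N'$ preserves the grading and has the same norm. If it commutes
with the boosts, then so does the map $\varphi$ which it induces on the
quotients. The converse follows from Eq.~\eqref{eq:Bind}. Altogether we have

\begin{Theorem}
\label{th:imp}
Let $y\ge0$. The functors $N\mapsto\Ind N$ and $V\mapsto V/\Id V$ are
mutually inverse equivalences between
\begin{itemize}
\item the unitary graded modules of $\Lit$, and
\item the unitary representations of $\Poin$ with $P^2=-y^2$ which are
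spanned by eigenvectors of $T$ with eigenvalues in $t(\X)$.
\end{itemize}
They preserve bounded intertwiners and their adjoints. By
Proposition~\ref{pr:spec}, the second class contains all factorial
representations with $P^2=-y^2$ and non-zero momentum.
\end{Theorem}

\chapter{Massless and Tachyonic Spin Representations}
\label{ch:spin}

\section{The Ladder Operators}

Let $N$ be a graded module. By Eqs.~\eqref{eq:XX},
relations~\eqref{eq:little} mean that for $v\in N_{x,x'}$
\begin{equation}
\label{eq:ladder}
\begin{aligned}
\Bt\bigl(u_1(x')\otimes v\bigr)&=
\frac{u_1(x/q)\otimes Av+u_2(qx)\otimes C'v}{\sqrt{w(x)w(x'/q)}},\\
\Bt\bigl(u_2(x')\otimes v\bigr)&=
\frac{u_1(x/q)\otimes Cv+u_2(qx)\otimes A'v}{\sqrt{w(x)w(qx')}}.
\end{aligned}
\end{equation}
Here $A$, $A'$, $C$, $C'$ are operators which move $(x,x')$ to $(x/q,x'/q)$,
$(qx,qx')$, $(x/q,qx')$, $(qx,x'/q)$, respectively. We now translate
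relations~\eqref{eq:boost} into conditions on them.

The components of $\Bt$ from $N_{x,x'}$ to $N_{x/q,x'/q}$ and back are, up to
a common positive factor,
\[
\mat{xx'/q}{xy/q}{x'y}{y^2}A\qquad\text{and}\qquad
\mat{y^2}{-x'y/q}{-xy}{xx'/q}A'.
\]
Those from $N_{x,x'}$ to $N_{x/q,qx'}$ and back are, again up to a common
positive factor,
\[
\mat{-xy/q}{xx'/q}{-y^2}{x'y}C\qquad\text{and}\qquad
\mat{-x'y}{-y^2/q}{xx'}{xy/q}C'.
\]
So $d=a^*$ and $c=-qb^*$ hold for $\Bt$ if and only if $A'=A^*$ and
$C'=-C^*$. Then $\Bt$ maps $X_{x,x''}$ to $X'_{x,x''}$ by the matrix
\[
\frac{1}{\sqrt{w(x)w(x'')}}\mat{A}{C}{-C^*}{A^*}.
\]
These matrices are unitary if and only if $AC=CA$, $A^*C=CA^*$, and on
$N_{x,x'}$
\begin{equation}
\label{eq:four}
\begin{aligned}
A^*A+CC^*&=w(x)w(x'/q),& AA^*+C^*C&=w(x)w(qx'),\\
AA^*+CC^*&=w(qx)w(x'),& A^*A+C^*C&=w(x/q)w(x').
\end{aligned}
\end{equation}

The variables separate if we introduce quantum numbers $e\in\X$ and
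$h\in\frac12\Z$ by
\begin{equation}
x=eq^{-h},\qquad x'=eq^{h}.
\end{equation}
We call $h$ the helicity. The operator $A$ divides $e$ by $q$ and fixes $h$,
while $C$ raises $h$ by one and fixes $e$. With $\phi(r):=r+y^4/r$ we have
$w(x)w(x')=\phi(e^2)+y^2\qc{2h}$. Hence, Eqs.~\eqref{eq:four} are equivalent
to
\begin{equation}
\label{eq:Omega}
\begin{aligned}
A^*A&=\phi(e^2/q)-\Omega,& AA^*&=\phi(qe^2)-\Omega,\\
CC^*&=y^2\qc{2h-1}+\Omega,& C^*C&=y^2\qc{2h+1}+\Omega,
\end{aligned}
\end{equation}
where the first equation defines $\Omega$. It is a bounded self-adjoint
operator on each $N_{x,x'}$. The identities $A(A^*A)=(AA^*)A$ and
$C(C^*C)=(CC^*)C$ show that it commutes with $A$ and $C$.

\section{The Possible Quantum Numbers}

Let $N$ be factorial. The spectral projections of $\Omega$ are central in the
commutant, so $\Omega$ is a number. Between two neighboring points $(e,h)$,
the operator $A$ or $C$ is then either zero or a multiple of a unitary. Which
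case occurs depends only on $e$ for $A$ and only on $h$ for $C$.

Each connected component of the support of $N$ gives a central projection, so
there is just one. It is a product $\Sigma\times I$, where $\Sigma$ is a
string of consecutive points in a coset of $q^{\Z}$ and $I$ is a string of
consecutive points in a coset of $\Z$. Since $A$ and $C$ commute, their
unitary parts identify all the spaces $N_{x,x'}$ consistently. Thus, $N$ is a
multiple of the irreducible module with orthonormal basis $\Ket{e,h}$,
$e\in\Sigma$, $h\in I$, and
\begin{equation}
\label{eq:irr}
\begin{aligned}
A\Ket{e,h}&=\sqrt{\phi(e^2/q)-\Omega}\;\Ket{e/q,h},\\
C\Ket{e,h}&=\sqrt{y^2\qc{2h+1}+\Omega}\;\Ket{e,h+1}.
\end{aligned}
\end{equation}
This module exists if and only if the radicands are positive on the links
inside the strings and vanish on the links that lead out of them.

\paragraph{The Massless Case}
For $y=0$ we have $\Omega=C^*C\ge0$. If $\Omega=0$, then $I$ is a single
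point and $\Sigma$ has no end. If $\Omega>0$, then $I$ has no end. In this
case $e^2/q-\Omega$ is negative for small $|e|$, so $\Sigma$ must end at
$e^2=q\Omega$. It has no other end.

\paragraph{The Tachyonic Case}
For $y>0$ we write $e=yq^n$. In both strings the link from $r-1$ to $r$
carries the radicand $y^2(\qc{2r-1}-\sigma)$. Here $r=n$ and
$\sigma=\Omega/y^2$ for $\Sigma$, while $r=h$ and $\sigma=-\Omega/y^2$ for
$I$.

A string without ends requires $\sigma<\qc{2r-1}$ for all its points $r$. A
lower end $r_0$ requires $\sigma=\qc{2r_0-1}$, and the next radicand is then
$y^2\lambda(q^{2r_0}-q^{-2r_0})$. Hence, either $r_0=0$ and the string is the
single point $0$, or $r_0>0$ and the string is $r_0+\N$. Upper ends follow by
$r\mapsto-r$. Since an end requires $\sigma\ge2$, at most one of the two
strings has an end. This leaves the five series listed in
Theorem~\ref{th:main}.

\section{The Spin Casimir}

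The spin Casimir acts on $N=V/\Id V$ by Eq.~\eqref{eq:Cas}. There we may
replace $B$ with $\Bt$, since $Q$ commutes with $Q^{1/2}$. The Casimir
preserves the grading, so we only need its diagonal matrix elements.

For a function $G$ of $T$ and $T'$, let $L(G)$ be the diagonal part of
$\operatorname{tr}(Q\Bt^\dagger G\Bt)$. We compute the trace in the basis
$u_1(x')$, $u_2(x')$. The mixed terms vanish, because the two right hand
sides of Eqs.~\eqref{eq:ladder} have different values of $T'$. With
Eq.~\eqref{eq:uQu} we get
\begin{equation}
\label{eq:L}
w(x)w(x')\,L(G)=A^*GA+AGA^*+C^*GC+CGC^*.
\end{equation}
For $G=T^2$, Eqs.~\eqref{eq:four} give
\[
L(T^2)=\frac{w(x/q)t(x/q)^2+w(qx)t(qx)^2}{w(x)}=\qc{3}T^2+\lambda^2[2]y^2,
\]
and the same formula holds for $T'^2$. For $G=TT'=\phi(e^2)-y^2\qc{2h}$ the
right hand side of Eq.~\eqref{eq:L} is
\begin{multline*}
\sum_\pm\bigl(\phi(q^{\pm1}e^2)-\Omega\bigr)
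\bigl(\phi(q^{\pm2}e^2)-y^2\qc{2h}\bigr)\\
+\sum_\pm\bigl(y^2\qc{2h\pm1}+\Omega\bigr)
\bigl(\phi(e^2)-y^2\qc{2h\pm2}\bigr)\\
=\bigl(\phi(e^2)+y^2\qc{2h}\bigr)\bigl(\qc{3}TT'-\lambda^2\Omega\bigr).
\end{multline*}
So $L(TT')=\qc{3}TT'-\lambda^2\Omega$, and Eq.~\eqref{eq:Cas} becomes
\begin{equation}
\label{eq:value}
W^\mu W_\mu=2\lambda^{-2}\bigl(m^2-[2]^{-1}\Omega\bigr).
\end{equation}
A vector $\psi\in V$ is determined by the classes of the vectors $l\psi$ in
$N$. The Casimir therefore has the same value on $V$. With
$\Omega=m^2\qc{2s+1}$, Eq.~\eqref{eq:value} is also the value found in
\cite[Sec.~4.1.1]{Bl1} for massive spin $s$.

\section{The Classification}

The numbers $m^2$ and $\Omega$ and the set $\Sigma\times I$ are invariants of
a representation. They can be read off the two Casimirs and the joint
eigenvalues of $T$ and $T'$. Combining Propositions~\ref{pr:spec}
and~\ref{pr:massive}, Theorem~\ref{th:imp}, and the preceding sections, we
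reach our main result.

\begin{Theorem}
\label{th:main}
Up to unitary equivalence, the following list contains every irreducible
unitary representation of the $q$-Poincar\'e algebra with non-zero momentum
exactly once. In it, $\epsilon$ takes the values $0$ and $\frac12$.
\begin{enumerate}
\item[(i)] For $m^2>0$ there is one representation $\Bo\otimes D^s$ for each
sign of the energy and each spin $s\in\frac12\N$.

\item[(ii)] For $m^2=0$ there are two series:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|l}
 & $\Omega$ & $I$ & $\Sigma$ & parameters\\ \hline
helicity & $0$ & $\{h\}$ & $\pm q^{\nu+\Z}$ &
$h\in\frac12\Z$, $\nu\in\R/\Z$\\
infinite spin & $\Omega>0$ & $\epsilon+\Z$ & $\pm\sqrt{q\Omega}\,q^{\N}$ &
\end{tabular}
\end{center}

\item[(iii)] For $m^2=-y^2<0$ there are five series:
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|l}
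 & $\Omega/y^2$ & $I$ & $\Sigma/y$ & parameters\\ \hline
continuous & in $\bigl(-\qc{1-2\epsilon},\qc{1-2|\nu|}\bigr)$ &
$\epsilon+\Z$ & $q^{\nu+\Z}$ & $-\frac12<\nu\le\frac12$\\
discrete & $-\qc{2k-1}$ & $\pm(k+\N)$ & $q^{\nu+\Z}$ &
$2k\in1+\N$, $\nu\in\R/\Z$\\
scalar & $-[2]$ & $\{0\}$ & $q^{\nu+\Z}$ & $\nu\in\R/\Z$\\
exceptional & $\qc{2\nu-1}$ & $\epsilon+\Z$ & $q^{\pm(\nu+\N)}$ & $\nu>0$\\
isolated & $[2]$ & $\epsilon+\Z$ & $\{1\}$ &
\end{tabular}
\end{center}
\end{enumerate}
The representations in (ii) and (iii) are induced from the
modules~\eqref{eq:irr}. Each is the orthogonal sum of one multiplet $D^j$ for
every $e\in\Sigma$, $h\in I$, and $j\in|h|+\N$. On this multiplet
\[
[2]P_0=eq^{-h}+m^2e^{-1}q^{h},\qquad [2]Z=eq^{h}+m^2e^{-1}q^{-h},
\]
and the spin Casimir has the value~\eqref{eq:value}. Every factorial unitary
representation with non-zero momentum is a multiple of a member of the list.
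\end{Theorem}

\section{Consequences}
\label{sec:cons}

\paragraph{Comparison with the Undeformed Case}
Massive and infinite spin representations have the same labels as in Wigner's
list. The helicity representations acquire a circle parameter $\nu$, which
positions the lattice of energies and is not detected by the two Casimirs. In
an infinite spin representation the helicities at energy $T=x$ are those with
$x^2q^{2h}\ge q\Omega$. They are bounded below, although all of
$\epsilon+\Z$ occurs in the representation. In the exceptional and isolated
tachyonic series the helicities at a fixed energy are likewise cut off at a
value that depends on the energy.

\paragraph{The Spin Symmetry}
In an irreducible representation of type (ii) or (iii), the space
$N_x:=\bigoplus_{x'}N_{x,x'}$ holds the spin degrees of freedom at the
momentum $\chi_x$. The operators $W_\mu$ act on it, and $W_0$ separates the
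helicities. By Eq.~\eqref{eq:PL}, the span of the $W_\mu$ contains the
entries of
\[
\Bt^\dagger(T'-T)\Bt=\Theta'(T')-\Bt^\dagger T\Bt.
\]
Let $v\in N_{x,x'}$ and $v'\in N_{x,q^2x'}$ be non-zero. Then
Eqs.~\eqref{eq:ladder} give
\[
\ip{u_1(q^2x')\otimes v'}{\Bt^\dagger T\Bt\,(u_2(x')\otimes v)}
=\frac{t(x/q)-t(qx)}{w(x)w(qx')}\,\ip{v'}{A^*Cv}.
\]
This is not zero, because the support is the product $\Sigma\times I$. The
helicities in $N_x$ are consecutive, and we have just seen that neighboring
ones are connected in both directions. This yields

\begin{Proposition}
\label{pr:PL}
In every irreducible massless or tachyonic representation, the
$q$-Pauli-Lubanski vector acts irreducibly on each non-zero space $N_x$.
\end{Proposition}

In this sense no further spin generators are needed, which answers the
question of \cite[Sec.~3.3.1]{Bl1} within the unitary representations.

For $y=0$ the element $K$ acts on $N$ as $T'/T$. Together with the products
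$ac$, $bd$, $bc$ of entries of $\Bt$, it defines on $N_x$ a
$*$-representation of the massless little algebra of \cite{Bl1,Bl2}. For
infinite spin this representation is irreducible and infinite-dimensional. It
extends the infinite-dimensional representation of the quantum sphere
\cite{Pod}, which is missing from the list in \cite[Sec.~3.3.2]{Bl1}.

\paragraph{The Role of Self-Adjointness}
Condition (b) of Definition~\ref{df:unit} does not follow from (a), even for
fixed mass and positive energy. Take the massless representation with $h=0$
and $\Sigma=q^{\nu+\Z}$. Its module $N$ has a basis $\Ket{n}$,
$n\in\nu+\Z$, on which $T$ acts as $q^n$, the entries $b$ and $c$ of $\Bt$
vanish, and $d=a^{-1}$ raises $n$ by one. The space $H:=H_{x,x}$ does not
depend on $x$, and each momentum generator acts as $T$ times a fixed operator
on $H$.

The vector $v:=\sum_nq^{-n^2/2}\Ket{n}$ in the completion of $N$ satisfies
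$dv=q^{-1/2}Tv$. Hence, $V':=\C[T,T^{-1}]v\otimes H$ is a $*$-representation
of $\Poin$ with property (a). Its scalar product is determined by the moments
\[
\ip{v}{T^kv}=q^{k^2/4}\sum_{n\in\nu+\Z}q^{-(n-k/2)^2},\qquad k\in\Z,
\]
which are the same for $\nu=\frac14$ and $\nu=-\frac14$. So one and the same
$V'$ lies in two inequivalent irreducible representations. In them the vector
$v\otimes1$ has energy distributions on disjoint lattices, and therefore
$P_0$ is not essentially self-adjoint on $V'$. Without (b), not even the
energy spectrum would be determined by the representation.

\appendix
\chapter{Useful Formulas}
\label{app}

We use the following standard facts about $\Oq=SU_q(2)$
\cite[Chap.~4]{KS}. The product is $(ff')(l)=f(l_{(1)})f'(l_{(2)})$, and
there are no zero divisors. The Peter-Weyl theorem gives
$\Oq=\bigoplus_j(D^j)^*\otimes D^j$. The Haar measure $\int$ is the
projection onto $j=0$. The form $\int f^*f'$ is positive definite, and right
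translation is a $*$-representation of $\U$ with respect to it. The algebra
$\Bo$ is isomorphic to $SU_{1/q}(2)$ and has the corresponding properties.

The generating matrix $M$ of $\Oq$ is unitary, with $S(M_{ik})=M_{ki}^*$. It
satisfies
\begin{equation}
\sum_kQ_kM_{kj}M_{ki}^*=Q_i\delta_{ij},\qquad
\int M_{ki}^*\,f=Q_k^{-1}Q_i^{-1}\int f\,M_{ki}^*,
\end{equation}
where the second equation is the modular property of the Haar measure. For
$f_1,f_2\in\Oq$ these equations imply
\begin{equation}
\label{eq:Qiso}
\sum_kQ_k^2\Bigl\|\sum_jf_jM_{kj}\Bigr\|^2
=\sum_{i,j,k}Q_kQ_i^{-1}\int f_i^*f_jM_{kj}M_{ki}^*
=\sum_i\|f_i\|^2.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Bl1} C.~Blohmann, \emph{Spin Representations of the $q$-Poincar\'e
Algebra}, Ph.D. thesis, Universit\"at M\"unchen (2001), math/0110219.

\bibitem{Bl2} C.~Blohmann, Spin in the $q$-deformed Poincar\'e algebra,
Commun. Math. Phys. \textbf{243} (2003) 329, math/0111008.

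\bibitem{CW} B.~L.~Cerchiai and J.~Wess, $q$-deformed Minkowski space based
on a $q$-Lorentz algebra, Eur. Phys. J. \textbf{C5} (1998) 553.

\bibitem{DC} K.~De Commer, C$^*$-algebraic partial compact quantum groups,
arXiv:1508.02205.

\bibitem{DCD} K.~De Commer and J.~R.~Dzokou Talla, Quantum $SL(2,\R)$ and its
irreducible representations, arXiv:2107.04258.

\bibitem{DCM} K.~De Commer and S.~T.~Moore, Representation theory of the
reflection equation algebra I: A quantization of Sylvester's law of inertia,
arXiv:2404.03640.

\bibitem{DCT} K.~De Commer and T.~Timmermann, Partial compact quantum groups,
arXiv:1409.1685.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their
Representations}, Springer (1997).

\bibitem{KR} E.~Koelink and H.~Rosengren, Harmonic analysis on the $SU(2)$
dynamical quantum group, math/0010093.

\bibitem{Koo} T.~H.~Koornwinder, Askey-Wilson polynomials as zonal spherical
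functions on the $SU(2)$ quantum group, SIAM J. Math. Anal. \textbf{24}
(1993) 795.

\bibitem{MS} E.~F.~M\"uller and H.-J.~Schneider, Quantum homogeneous spaces
with faithfully flat module structures, Israel J. Math. \textbf{111} (1999)
157.

\bibitem{OSWZ} O.~Ogievetsky, W.~B.~Schmidke, J.~Wess, and B.~Zumino,
$q$-deformed Poincar\'e algebra, Commun. Math. Phys. \textbf{150} (1992) 495.

\bibitem{Pillin} M.~Pillin, $q$-deformed relativistic wave equations, J.
Math. Phys. \textbf{35} (1994) 2804, hep-th/9310097.

\bibitem{PSW} M.~Pillin, W.~B.~Schmidke, and J.~Wess, $q$-deformed
relativistic one-particle states, Nucl. Phys. \textbf{B403} (1993) 223.

\bibitem{Pod} P.~Podle\'s, Quantum spheres, Lett. Math. Phys. \textbf{14}
(1987) 193.

\bibitem{PW} P.~Podle\'s and S.~L.~Woronowicz, Quantum deformation of Lorentz
group, Commun. Math. Phys. \textbf{130} (1990) 381.

\bibitem{Pusz} W.~Pusz, Irreducible unitary representations of quantum
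Lorentz group, Commun. Math. Phys. \textbf{152} (1993) 591.

\bibitem{SW} K.~Schm\"udgen and E.~Wagner, Representations of cross product
algebras of Podle\'s quantum spheres, math/0305309.

\bibitem{Wigner} E.~P.~Wigner, On unitary representations of the
inhomogeneous Lorentz group, Ann. Math. \textbf{40} (1939) 149.

\end{thebibliography}

\end{document}
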